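\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{On the failure of extension on the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Nevo proved that geometric simplicial complexes on the moment curve in $\RR^d$ always extend to triangulations of the cyclic polytope, without new vertices, exactly when $d\le 4$. We show that in higher dimensions extension fails by large powers of the number $n$ of vertices. For $d=2\delta$, the least size of a maximal family of non-overlapping internal $\delta$-simplices is $\Theta(n^{(\delta+1)/2})$ when $\delta$ is odd, and we determine it up to a factor $O(n)$ when $\delta$ is even. A triangulation has $\Theta(n^\delta)$ such simplices. For $d\ge5$ an extension can require $\Omega(n^{\lceil d/2\rceil-1})$ new vertices, where the previous lower bound was $1$. It can also require $n^{d-O(\sqrt{d\log d})}$ simplices.

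As a consequence, the smallest maximal rigid objects in the higher cluster category $\mathcal{O}_{A_n^\delta}$ have $n^{\delta/2+O(1)}$ indecomposable summands, about the square root of the number for a cluster tilting object.
\end{abstract}

\section{Introduction}
Let $V$ be a set of $n\ge d+1$ points on the \textit{moment curve} $\gamma_d=\{(t,t^2,\dots,t^d):t\in\RR\}$. Its convex hull is the \textit{cyclic polytope} $C(n,d)$, whose triangulations are a basic object in polytope theory \cite{DRS} and in higher Auslander--Reiten theory \cite{OT}. An \textit{extension} of a geometric simplicial complex $\Delta$ with vertex set $V$ is a triangulation of $\conv(V)$ having $\Delta$ as a subcomplex. Its vertices outside $V$ are called \textit{new}. Lee and Nevo \cite{LN} showed that for $d\le4$ every $\Delta$ has an extension without new vertices, and that this is false for all $d\ge5$ and $n\ge d+3$.

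The known obstructions are supported on $d+3$ vertices, so they do not tell whether the failure is a small local defect or a large one.

\begin{Q}\label{q:main}
In dimension $d\ge5$, how early can one get stuck when building a triangulation simplex by simplex? If new vertices are allowed, how many vertices and how many simplices can an extension require?
\end{Q}

The part about new vertices is \cite[Problem 5.3]{LN}. We use the following terminology. A simplex is identified with its vertex set. Two simplices $\sigma,\tau$ \textit{overlap} if $\conv(\sigma)\cap\conv(\tau)\neq\conv(\sigma\cap\tau)$, and a simplex on $V$ is \textit{internal} if it does not lie in the boundary of $\conv(V)$. Let $\mu(\delta,n)$ be the least size of an inclusion-maximal family of pairwise non-overlapping internal $\delta$-simplices of $C(n,2\delta)$. Every triangulation of $C(n,2\delta)$ without new vertices has exactly $\binom{n-\delta-2}{\delta}$ internal $\delta$-simplices \cite{OT}. Following \cite{LN}, let $m(d,n)$ be the number of new vertices needed in the worst case. The only lower bound given there is $m(d,n)\ge1$.

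\begin{thm}\label{thm:main}
(i) For every fixed $\delta\ge1$,
\[
\mu(\delta,n)=\Omega\big(n^{\lceil\delta/2\rceil}\big)\qquad\text{and}\qquad \mu(\delta,n)=O\big(n^{\lfloor\delta/2\rfloor+1}\big).
\]
In particular, $\mu(\delta,n)=\Theta(n^{(\delta+1)/2})$ for odd $\delta$.

(ii) Let $d\ge5$ and $n\ge d+3$, and put $r=\lceil d/2\rceil+1$ and $h=n-d-3$. On every $n$-set $V\subseteq\gamma_d$ there is a complex all of whose extensions have at least
\[
\frac{1}{r^3(h+1)^2}\binom{h+r}{r}
\]
new vertices. In particular, $m(d,n)=\Omega(n^{\lceil d/2\rceil-1})$ for fixed $d$.

(iii) There is an absolute constant $c$ with the following property. For every $d\ge5$ and all sufficiently large $n$, there are an $n$-set $V\subseteq\gamma_d$ and a complex on $V$ all of whose extensions have at least $n^{d-c\sqrt{d\log d}}$ simplices of dimension $d$.
\end{thm}

The exponent $\lfloor\delta/2\rfloor+1$ in (i) equals $\delta$ precisely for $\delta\le2$, that is, in the dimensions where extension is always possible. In all higher even dimensions one can get stuck with a polynomially small fraction of the simplices of a triangulation. For odd $d$ the bound in (ii) has the order of the number of facets of $C(n,d)$, and for $n=2d$ it is exponential in $d$. For (iii), recall that a triangulation with $n$ vertices has $O(n^{\lceil d/2\rceil})$ simplices by the upper bound theorem. So for large $d$, the smallest extension can have nearly the square of this size. We do not prove upper bounds matching (ii) or (iii), and a factor $n$ remains open in (i) for even $\delta\ge4$.

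The upper bound in (i) comes from a parity invariant which prevents overlaps but can be adjusted locally. For (ii) we pack many disjoint copies of the obstruction of \cite{LN} into the cyclic polytope. For (iii) we stretch the moment curve until simplices behave like boxes, and then combine a Ramsey coloring with a code.

\smallskip

Theorem \ref{thm:main}(i) has a consequence for the cluster category $\mathcal{O}_{A_n^\delta}$ of the higher Auslander algebra $A_n^\delta$. We use the following dictionary of Oppermann and Thomas; see also \cite[Section 1]{LN}.

\begin{thm}[{\cite[Theorem 1.2 and Section 8]{OT}}]
The indecomposable objects of $\mathcal{O}_{A_n^\delta}$ are in bijection with the internal $\delta$-simplices of $C(n+2\delta+1,2\delta)$. Under this bijection, basic rigid objects correspond to pairwise non-overlapping families, and basic cluster tilting objects correspond to triangulations.
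\end{thm}

Thus a basic cluster tilting object has $\binom{n+\delta-1}{\delta}$ indecomposable summands. For $\delta\le2$ all maximal rigid objects are cluster tilting \cite[Corollary 1.4]{LN}. For larger $\delta$ we obtain:

\begin{cor}
For fixed $\delta$, the least number of indecomposable summands of a basic maximal rigid object in $\mathcal{O}_{A_n^\delta}$ is $\Theta(n^{(\delta+1)/2})$ if $\delta$ is odd. It is $\Omega(n^{\delta/2})$ and $O(n^{\delta/2+1})$ if $\delta$ is even.
\end{cor}

\medskip

\textbf{Previous studies.}
Non-extendable families on $d+3$ vertices were found by Rambau \cite{rambau} for $d=5$, by Oppermann and Thomas \cite{OT} for even $d\ge6$, and by Lee and Nevo \cite{LN} for all $d\ge5$. We are not aware of earlier estimates on the order of $\mu(\delta,n)$ for $\delta\ge3$. The idea of creating many holes that must be filled independently, used in (ii), appears in the construction of many spheres by Nevo, Santos and Wilson \cite{NSW}. Part (iii) is an analogue on the moment curve of Chazelle's quadratic lower bound for convex partitions of polyhedra \cite{chazelle}.

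The proof of (iii) borrows several ideas. Simplices on the moment curve were modeled by boxes in Thomas's snug rectangles \cite{thomas}, and on stretched point sets in the stair-convexity of Bukh, Matou\v{s}ek and Nivasch \cite{BMN}. Sorting points by their dominant terms is standard in tropical convexity \cite{DS}. The fact that disjoint subcubes can have a complement which is hard to cover comes from the theory of unambiguous DNFs \cite{goos,BBGJK,pabbaraju}. The moment curve imposes extra restrictions on the subcubes, so we give a separate construction.

\medskip

\textbf{Outline.}
Section \ref{sec:prelim} collects facts on alternating sequences. Parts (i), (ii) and (iii) of Theorem \ref{thm:main} are proved in Sections \ref{sec:maximal}, \ref{sec:vertices} and \ref{sec:simplices}, which are independent of each other. Section \ref{sec:final} lists open problems.

\section{Alternating sequences and sign changes}\label{sec:prelim}
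We identify $V$ with $[n]=\{1,\dots,n\}$ using the order along the curve. An \textit{alternating sequence} for $X,Y\subseteq[n]$ is a strictly increasing sequence whose terms are taken alternately from $X$ and from $Y$. Either set may come first, and an element of $X\cap Y$ may be taken from either set.

\begin{prop}[\cite{breen}; see {\cite[Proposition 2.2]{LN}}]\label{prop:overlap}
Two simplices on $\gamma_d$ overlap if and only if they have an alternating sequence with $d+2$ terms.
\end{prop}

Sign changes of a real vector are counted after deleting its zero entries. We will produce them using the following classical fact.

\begin{lemma}\label{lem:moments}
If $w\in\RR^b$ is nonzero and $\sum_i i^e w_i=0$ for $e=0,\dots,g-1$, then $w$ has at least $g$ sign changes.
\end{lemma}
\begin{proof}
Otherwise some polynomial $P$ of degree less than $g$ has $P(i)w_i>0$ whenever $w_i\neq0$. This contradicts $\sum_iP(i)w_i=0$.
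\end{proof}

A \textit{pair} is a set $\{a,a+1\}\subseteq[n]$. Two terms of an alternating sequence that are taken from the same set differ by at least $2$, so they never form a pair.

\begin{lemma}\label{lem:pairs}
Let $X$ and $X'$ each be a union of $r$ disjoint pairs, with left endpoints $a_1<\dots<a_r$ and $a'_1<\dots<a'_r$ respectively. If $(a_i-a'_i)_{i=1}^r$ has at least $g$ sign changes, then every alternating sequence for $X,X'$ has at most $2r-g$ terms.
\end{lemma}
\begin{proof}
Consider an alternating sequence with $L$ terms. It uses each of the $2r$ pairs at most once, and the left endpoints of the pairs it uses are weakly increasing. List all $2r$ pairs by their left endpoints, breaking a tie between two used pairs by the order of use. This gives a word in the letters $X,X'$ with an alternating subword of length $L$. Hence at most $2r-L$ letters are equal to the preceding letter.

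For a prefix of the word, let $D$ be the number of letters $X$ minus the number of letters $X'$. If $a_i<a'_i$, then $D>0$ for the prefix ending at the $i$th letter $X$. If $a_i>a_i'$, then $D<0$ for the prefix ending at the $i$th letter $X'$. These prefixes grow with $i$, since $\min(a_i,a'_i)$ is strictly increasing. So $D$ changes sign at least $g$ times. Each change passes through consecutive values $\pm1,0,\mp1$, and so through two equal consecutive letters. Therefore $g\le 2r-L$.
\end{proof}

\section{Constructing small maximal families}\label{sec:maximal}
In this section $d=2\delta$ and we prove Theorem \ref{thm:main}(i). Implied constants depend only on $\delta$. A $(\delta+1)$-subset of $[n]$ is an internal simplex exactly when it contains no pair and does not contain both $1$ and $n$ \cite[Lemma 2.1]{OT}. By Proposition \ref{prop:overlap}, two such subsets overlap exactly when they are disjoint and their elements alternate. Any two $(\delta+1)$-sets related in this way are internal.

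\subsection{The lower bound}
Let $\FF$ be a maximal family and let $k=\lceil\delta/2\rceil$. For a $k$-set $U$ of multiples of $4$ in $[4,n-4]$, let $\tau_U$ consist of the points $u\pm1$ for $u\in U$, together with the point $1$ if $\delta$ is even. This is an internal $\delta$-simplex. By maximality, either $\tau_U\in\FF$ or some member of $\FF$ overlaps $\tau_U$. In the second case that member has an element between $u-1$ and $u+1$ for each $u\in U$, so it contains $U$. Each member of $\FF$ accounts in this way for $O(1)$ of the $\Omega(n^k)$ sets $U$. Hence $|\FF|=\Omega(n^k)$.

\subsection{Non-crossing chords of all parities}
A \textit{chord} is an ordered couple $(\ell,r)$ of elements of $[n]$ with $\ell<r$. It is \textit{short} if $r=\ell+2$. Two chords \textit{cross} if they can be named $(\ell,r)$ and $(\ell',r')$ so that $\ell<\ell'<r<r'$.

Assume $n\ge6$. We define a rooted tree whose nodes are intervals with at least $6$ elements. The root is $[1,n]$. The \textit{core} of a node $[a,b]$ is $[a+2,b-3]$. Split the core into two intervals whose sizes differ by at most one; those with at least $6$ elements are the children of the node. The tree has depth $O(\log n)$. To the node $[a,b]$ we attach the four nested chords
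\[
(a,b),\quad(a,b-1),\quad(a+1,b-1),\quad(a+1,b-2).
\]
Their endpoints realize all four combinations of parities, and every point of the core lies strictly between the endpoints of each. Let $\LL$ be the set of all attached chords. No two of them cross.

Call the five points outside the core of the root \textit{marginal}. For any other point $t$, let $I(t)$ be the smallest node whose core contains $t$. We say that $t$ \textit{reaches} $t'$ if $t$ is not marginal and $t'\in I(t)$.

\begin{lemma}\label{lem:reach}
Each point is reached by $O(\log n)$ points. There are $O(n)$ couples of points that reach each other.
\end{lemma}
\begin{proof}
A node equals $I(t)$ for at most $10$ points $t$, namely at most five in each half of its core. Since a point lies in $O(\log n)$ nodes, the first assertion follows.

Suppose $t$ and $t'$ reach each other. Then $I(t)$ and $I(t')$ are nested, say $I(t')\subseteq I(t)$. The node $I(t')$ contains $t$, so by the minimality of $I(t)$ it is not contained in the core of a child of $I(t)$. Hence it is $I(t)$ or a child of $I(t)$, which leaves at most $30$ choices of $t'$ for each $t$.
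\end{proof}

\subsection{The upper bound}
Write $\delta+1=2j+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $j+\varepsilon=\lfloor\delta/2\rfloor+1$. Denote the $2j$ largest elements of a $\delta$-simplex by $\ell_1<r_1<\dots<\ell_j<r_j$, and call the $(\ell_i,r_i)$ its chords. Let $\GG$ be the family of internal $\delta$-simplices such that each chord is short or belongs to $\LL$, and
\begin{equation}\label{eq:parity}
\sum_{i=1}^j\ell_i\equiv0,\qquad\sum_{i=1}^jr_i\equiv j+1\pmod 2 .
\end{equation}

\begin{lemma}\label{lem:G}
The members of $\GG$ are pairwise non-overlapping.
\end{lemma}
\begin{proof}
If two members overlap, we can name them so that their chords satisfy $\ell_i<\ell'_i<r_i<r'_i$ for all $i$. For each $i$ these two chords cross, so they are not both in $\LL$, and one of them is short. Whichever it is, $r_i=\ell'_i+1$. Summing gives $\sum r_i=\sum\ell'_i+j$, contrary to \eqref{eq:parity}.
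\end{proof}

Let $\tau=\{t_0<\dots<t_\delta\}$ be internal. Call an index $i$ \textit{stuck} if $t_i$ is marginal or reaches one of its neighbors $t_{i\pm1}$ in $\tau$. Consider the two $j$-sets of indices
\[
J_-=\{\delta-1,\delta-3,\dots,\varepsilon\},\qquad J_+=\{\delta,\delta-2,\dots,\varepsilon+1\}.
\]

\begin{lemma}\label{lem:stuck}
Suppose that $\tau$ overlaps no member of $\GG$. If $t_0>1$, then every index in $J_-$ is stuck. If $t_\delta<n$, then every index in $J_+$ is stuck.
\end{lemma}
\begin{proof}
Suppose $t_0>1$ and $i^*\in J_-$ is not stuck. For each $i\in J_-\setminus\{i^*\}$ take the short chord $(t_i-1,t_i+1)$. For $i^*$ take the chord attached to $I(t_{i^*})$ whose endpoints have the parities needed for \eqref{eq:parity}. Since $i^*$ is not stuck, $t_{i^*}$ is the only element of $\tau$ in $I(t_{i^*})$. Let $\sigma$ consist of the endpoints of these $j$ chords, together with $t_0-1$ if $\varepsilon=1$. As $\tau$ contains no pair, $\sigma$ has one element below $t_0$ and one strictly between any two consecutive elements of $\tau$. So $\sigma$ overlaps $\tau$ and belongs to $\GG$, a contradiction.

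For the second assertion use $J_+$, and add $t_0+1$ if $\varepsilon=1$. Then $\sigma$ has one element strictly between any two consecutive elements of $\tau$, and one above $t_\delta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:G}, $\GG$ is contained in a maximal family, and no member of that family overlaps a member of $\GG$. So it suffices to show that only $O(n^{j+\varepsilon})$ internal simplices $\tau$ satisfy the conclusion of Lemma \ref{lem:stuck}.

First suppose $t_0=1$. Then $t_\delta<n$, so all indices in $J_+$ are stuck. There are $j+\varepsilon$ indices outside $J_+$, and one of them is $0$, so the corresponding elements can be chosen in $O(n^{j+\varepsilon-1})$ ways. No two indices in $J_+$ are consecutive, so by Lemma \ref{lem:reach} each remaining element then has $O(\log n)$ possible values. This gives $O(n^{j+\varepsilon-1}\log^jn)$ simplices. The case $t_\delta=n$ is the same, with $J_-$ in place of $J_+$.

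Now suppose $1<t_0$ and $t_\delta<n$. Then all $2j$ indices $\varepsilon,\dots,\delta$ are stuck. For each of them, either record that $t_i$ is marginal, or draw an arrow from $i$ to a neighboring index whose element is reached by $t_i$. There are $O(1)$ possible diagrams; fix one, and let $s\le j$ be its number of directed $2$-cycles. Arrows join consecutive indices, so following them always leads to a $2$-cycle, to an index recorded as marginal, or, if $\varepsilon=1$, to the index $0$.

By Lemma \ref{lem:reach}, the elements at these terminal indices can be chosen in $O(n^{s+\varepsilon})$ ways. Going backwards along the arrows, each of the at most $2j-2s$ other elements has $O(\log n)$ possible values. The total is $O(n^{s+\varepsilon}\log^{2j-2s}n)=O(n^{j+\varepsilon})$.
\end{proof}

\section{Forcing new vertices}\label{sec:vertices}
We prove Theorem \ref{thm:main}(ii) from the following obstruction. As explained in \cite[Section 1]{LN}, its validity depends only on the order of the points along the curve.

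\begin{thm}[{\cite[Theorem 1.2(ii)]{LN}}]\label{thm:LN}
If $d\ge5$ and $Q\subseteq\gamma_d$ has $d+3$ points, then some family $\FF_Q$ of pairwise non-overlapping $d$-simplices on $Q$ is not contained in any triangulation of $\conv(Q)$ with vertex set $Q$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For integers $0\le\alpha_1\le\dots\le\alpha_r\le h$, let $Q(\alpha)$ be the union of the $r$ disjoint pairs $\{2i-1+\alpha_i,\,2i+\alpha_i\}$, together with the point $n$ if $d$ is even. For odd $d$ we have $2r=d+3$ and $h+2r=n$. For even $d$ we have $2r=d+2$ and $h+2r=n-1$. In both cases $Q(\alpha)$ is a $(d+3)$-subset of $[n]$.

There are $\binom{h+r}{r}$ sequences $\alpha$, and the vector $(\sum\alpha_i,\sum i\alpha_i)$ takes at most $r^3(h+1)^2$ values. Fix a most frequent value, and let $\mathcal Q$ be the family of the corresponding sets $Q(\alpha)$. We will force one new vertex for each member of $\mathcal Q$.

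By Lemma \ref{lem:moments}, the difference of two distinct chosen sequences has at least two sign changes. By Lemma \ref{lem:pairs}, an alternating sequence for distinct $Q,Q'\in\mathcal Q$ therefore has at most $2r-2$ terms, plus possibly the point $n$ when $d$ is even. In both cases it has at most $d+1$ terms. So no simplex on $Q$ overlaps a simplex on $Q'$.

Moreover $|Q\cap Q'|\le d$, since $d+1$ common points and one more point of $Q$ would form an alternating sequence with $d+2$ terms. It follows that $\conv(Q)$ and $\conv(Q')$ have disjoint interiors. Indeed, a generic common interior point would be interior to a $d$-simplex on $Q$ and to a $d$-simplex on $Q'$, and these would be distinct and overlap.

Let $\Delta$ consist of the points of $V$ and, for every $Q\in\mathcal Q$, of the proper faces of $\conv(Q)$ and all faces of the members of $\FF_Q$. A proper face of $\conv(Q)$ overlaps no simplex on $Q$, so $\Delta$ is a geometric complex. Let $T$ be an extension of $\Delta$. Since $T$ contains the boundary complex of $\conv(Q)$, it restricts to a triangulation of $\conv(Q)$ containing $\FF_Q$. By Theorem \ref{thm:LN} this triangulation has a vertex outside $Q$, and that vertex must be interior to $\conv(Q)$. It is new because $V$ is in convex position. Different members of $\mathcal Q$ give different vertices.
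\end{proof}

\section{Forcing many simplices}\label{sec:simplices}
In this section we prove Theorem \ref{thm:main}(iii). By enlarging $c$ we may assume that $d$ exceeds an absolute constant.

For an integer $q\ge1$ put $K=(d+1)^3$ and $N=q+5$. For $l\in[d]$, $a\in[q]$ and $0\le j\le d$, define
\[
\xi_{l,a}=K^{aN^l},\qquad y^{\pm}_{l,a}=K^{\pm1}\xi_{l,a},\qquad z_j=K^{qN^j+2}.
\]
Let $V_q\subseteq\gamma_d$ consist of the $2qd+d+1$ points with parameters $y^\pm_{l,a}$ and $z_j$. For each $l$ they are ordered as
\[
z_{l-1}<y^-_{l,1}<y^+_{l,1}<\dots<y^-_{l,q}<y^+_{l,q}<z_l ,
\]
so each $\{y^-_{l,a},y^+_{l,a}\}$ is a pair.

Call $S\subseteq[d]$ \textit{sparse} if it has no two consecutive elements. For sparse $S$ and $x\in[q]^d$, define the $d$-simplex $\sigma(S,x)=\{t_0<\dots<t_d\}$ by
\[
t_{l-1}=y^-_{l,x_l}\ \text{ and }\ t_l=y^+_{l,x_l}\quad\text{for }l\in S,\qquad t_j=z_j\quad\text{if }j,j+1\notin S.
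\]
It depends only on the coordinates of $x$ in $S$. A \textit{box} is a product of intervals of integers. A box $B\subseteq[q]^d$ \textit{hits} the simplices $\sigma(S,x)$ with $x\in B$ and $S$ sparse.

The proof has a geometric and a combinatorial ingredient.

\begin{prop}\label{prop:boxes}
There are points $p(x)\in\conv(V_q)$ for $x\in[q]^d$, and a constant $C_d$ depending only on $d$, with the following property. To every $d$-simplex $\rho$ in the open positive orthant of $\RR^d$ one can assign at most $C_d$ boxes in $[q]^d$ such that
\begin{itemize}
\item[(a)] every $x$ with $p(x)\in\rho$ lies in one of these boxes, and
\item[(b)] $\rho$ meets the interior of every simplex hit by one of these boxes.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:code}
There is an absolute constant $c_0$ such that for all large $d$, and all $q$ large in terms of $d$, the following holds. There are a nonempty set $X\subseteq[q]^d$ and a family $\FF$ of pairwise non-overlapping simplices of the form $\sigma(S,x)$, such that every box $B$ hitting at most one member of $\FF$ satisfies
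\[
|B\cap X|\le q^{-d+c_0\sqrt{d\log d}}\,|X|.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}(iii) from the two propositions}
Let $q=\lfloor(n-d-1)/(2d)\rfloor$, and obtain an $n$-set $V$ from $V_q$ by adding points with parameters larger than $z_d$. Let $\Delta$ consist of the points of $V$ and all faces of the members of $\FF$, and let $T$ be an extension of $\Delta$.

Each $d$-simplex $\rho\in T$ lies in the open positive orthant and meets the interior of at most one member of $\FF$. By Proposition \ref{prop:boxes}(b), each box assigned to $\rho$ hits at most one member of $\FF$. By Proposition \ref{prop:boxes}(a), the boxes assigned to all $d$-simplices of $T$ cover $X$. Proposition \ref{prop:code} now shows that $T$ has at least $q^{d-c_0\sqrt{d\log d}}/C_d$ simplices of dimension $d$. For large $n$ this is at least $n^{d-(c_0+1)\sqrt{d\log d}}$. \qed

\subsection{Proof of Proposition \ref{prop:boxes}}
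We identify $v\in\RR^d$ with $(1,v)$, and index coordinates by $0,\dots,d$. Inequalities between vectors are coordinatewise. For $x\in[q]^d$ define $p(x)$ by
\[
p_i(x)=\prod_{l=1}^i\xi_{l,x_l}\qquad(0\le i\le d).
\]

\begin{lemma}\label{lem:inside}
If $p(x)\le u\le(d+1)^2p(x)$, then $u/u_0$ lies in the interior of $\sigma(S,x)$ for every sparse $S$.
\end{lemma}
\begin{proof}
Write $p=p(x)$, $\xi_l=\xi_{l,x_l}$ and $\sigma(S,x)=\{t_0<\dots<t_d\}$. We have $Kt_{l-1}\le\xi_l\le t_l/K$ for all $l\in[d]$. For $l\in S$ this is the definition, and for $l\notin S$ it follows from $t_{l-1}\le z_{l-1}$ and $t_l\ge z_l$.

Consider the matrix $A_{ij}=t_j^{\,i-j}p_j/p_i$. Its diagonal entries are $1$. Its other entries are $\prod_{l=j+1}^i(t_j/\xi_l)$ for $i>j$ and $\prod_{l=i+1}^j(\xi_l/t_j)$ for $i<j$, so they lie in $(0,1/K]$. Thus $\|A-I\|_\infty\le d/K<1$. The vector $w=(u_i/p_i)_i$ has entries in $[1,(d+1)^2]$, so
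\[
\|A^{-1}w-w\|_\infty\le\frac{d(d+1)^2}{K-d}<1 .
\]
Hence $\lambda=A^{-1}w$ is positive, and $u=\sum_j\lambda_jp_jt_j^{-j}\,(1,t_j,\dots,t_j^d)$ is a positive combination of the vertices.
\end{proof}

In particular $p(x)\in\conv(V_q)$. Now let $\rho$ have vertices $v^0,\dots,v^d$, all with positive coordinates. For a map $f$ from $\{0,\dots,d\}$ to itself, let $Y_f$ be the set of $x\in[q]^d$ satisfying
\begin{equation}\label{eq:dominant}
\frac{v^{f(i)}_k}{p_k(x)}\le(d+1)\,\frac{v^{f(i)}_i}{p_i(x)}\qquad\text{for all }i,k.
\end{equation}

Suppose $p(x)=\sum_j\lambda_jv^j$ with all $\lambda_j\ge0$. For each $i$ choose $f(i)$ with $\lambda_{f(i)}v^{f(i)}_i\ge p_i(x)/(d+1)$. Since also $\lambda_{f(i)}v^{f(i)}_k\le p_k(x)$ for all $k$, we get $x\in Y_f$.

Conversely, if $x\in Y_f$, then by \eqref{eq:dominant} the vector
\[
u=\sum_{i=0}^d\frac{p_i(x)}{v^{f(i)}_i}\,v^{f(i)}
\]
satisfies $p(x)\le u\le(d+1)^2p(x)$. The point $u/u_0$ lies in $\rho$, and by Lemma \ref{lem:inside} it is interior to every $\sigma(S,x)$.

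It remains to write each $Y_f$ as a union of boundedly many boxes. An inequality in \eqref{eq:dominant} with $i\neq k$ is an upper or a lower bound on a sum $\sum_lx_lN^l$, taken over an interval of indices $l$. As $q<N$, this sum orders the relevant coordinates lexicographically, starting from the largest index. An initial or final segment of such an order is a union of at most $d$ boxes. So $Y_f$ is a union of at most $d^{d(d+1)}$ boxes, and we may take $C_d=(d+1)^{d+1}d^{d(d+1)}$. \qed

\subsection{Proof of Proposition \ref{prop:code}}
Put
\[
R=\big\lceil\sqrt{d\log d}\,\big\rceil,\qquad b=\Big\lfloor\frac{d/R-1}{2}\Big\rfloor,\qquad u=\lceil2\log_2R\rceil .
\]
For large $d$ we have $b\ge7$ and $3\le u<R$. For $k\in[R]$, the $k$th \textit{block} consists of the $2b$ consecutive coordinates starting at $(k-1)(2b+1)+1$. Consecutive blocks are thus separated by one coordinate. For $\eta\in\{0,1\}$, the \textit{register} $(k,\eta)$ is the set of the $b$ coordinates in the $k$th block that are congruent to $\eta$ modulo $2$. A point $x\in[q]^d$ holds a word of $[q]^b$ in each register.

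\smallskip

\textbf{1. A labeled code.}
The six sums $\sum_ii^ew_i$, $0\le e\le5$, take at most $b^{21}q^6$ joint values on $w\in[q]^b$. Let $\CC$ be a largest set of words on which they are constant, and call its elements \textit{codewords}. Then $|\CC|\ge q^{b-6}/b^{21}$. By Lemma \ref{lem:moments}, the difference of two distinct codewords has at least $6$ sign changes.

Give each codeword an independent uniformly random \textit{label} in $\{0,\dots,R\}$. The probability that some box in $[q]^b$ contains more than $M$ codewords but misses a label is at most $q^{2b}(R+1)e^{-M/(R+1)}$. This is less than $1$ for a suitable $M=O_d(\log q)$. Fix a labeling for which no such box exists, and permute the labels so that $0$ is a most frequent one.

Let $X$ be the set of $x\in[q]^d$ which equal $1$ outside the blocks and hold a codeword of label $0$ in every register. Then $|X|\ge(|\CC|/(R+1))^{2R}$.

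\smallskip

\textbf{2. The simplices.}
By Erd\H{o}s's bound \cite{erdos}, the edges of the complete graph on $[R]$ can be colored by $0$ and $1$ with no monochromatic clique on $u$ vertices. For an edge $E=\{i<j\}$ of color $\eta$, put
\[
\eta_k=\begin{cases}\eta&\text{if }k\le i\text{ or }k=j,\\1-\eta&\text{otherwise,}\end{cases}
\]
and say that $E$ \textit{uses} the registers $(k,\eta_k)$ for $k\in[R]$. Let $S_E$ consist of these registers and of the following coordinates outside the blocks:
\begin{itemize}
\item the coordinate between blocks $k$ and $k+1$, if $\eta_k=\eta_{k+1}$ and it has this parity;
\item the coordinates after the last block that have parity $\eta_R$.
\end{itemize}
The set $S_E$ is sparse. Two consecutive coordinates of $[d]$ are both missing from $S_E$ exactly once for each $k$ with $\eta_k\ne\eta_{k+1}$, and there are at most three such $k$. Counting also $z_0$ and $z_d$, every $\sigma(S_E,x)$ consists of pairs and at most five further vertices.

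Let $\FF_E$ be the family of all $\sigma(S_E,x)$ such that $x$ equals $1$ outside the blocks, and each used register $(k,\eta_k)$ holds a codeword, of label $j$ if $k\in E$ and of label $0$ otherwise. Let $\FF=\bigcup_E\FF_E$.

\begin{claim}\label{claim:conflict}
For any two distinct edges $E,E'$, some register is used by both and is required to have different labels by them. In particular, the families $\FF_E$ are disjoint.
\end{claim}
\begin{proof}
Let $E=\{i<j\}$ and $E'=\{i'<j'\}$ with $i\le i'$, and let $\eta$ be the color of $E$. If $E'$ also has color $\eta$, both use $(i,\eta)$. There $E$ requires the label $j$, while $E'$ requires $0$ if $i<i'$, and $j'\ne j$ if $i=i'$. If $E'$ has color $1-\eta$, choose $k\in E'\setminus E$. Then $k>i$, so both use $(k,1-\eta)$. There $E$ requires $0$ and $E'$ requires $j'\neq0$.
\end{proof}

\begin{claim}
The members of $\FF$ are pairwise non-overlapping.
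\end{claim}
\begin{proof}
Let $\sigma,\tau\in\FF$ be distinct. Some register used by both holds different codewords for them. This is clear if they lie in the same $\FF_E$, and follows from Claim \ref{claim:conflict} otherwise. On the part of the curve corresponding to this register, each of $\sigma$ and $\tau$ consists of $b$ pairs, and the differences of their positions have at least $6$ sign changes. By Lemma \ref{lem:pairs}, an alternating sequence has at most $2b-6$ terms in this part, and so at most $b-3$ of them are taken from $\sigma$.

Suppose $\sigma$ consists of $(d+1-s)/2$ pairs and $s\le5$ further vertices. The sequence takes at most one term from each pair of $\sigma$, so altogether it takes at most
\[
\frac{d+1-s}{2}+s-3\le\frac d2
\]
terms from $\sigma$. Hence it has at most $d+1$ terms, and Proposition \ref{prop:overlap} applies.
\end{proof}

\textbf{3. Boxes hitting at most one simplex.}
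Let $B$ be a box that hits at most one member of $\FF$ and contains a point $x\in X$. Call a register \textit{rich} if the projection of $B$ to it contains more than $M$ codewords, and hence codewords of all labels.

\begin{claim}\label{claim:rich}
For each $\eta\in\{0,1\}$, at most $u$ of the registers $(k,\eta)$ are rich.
\end{claim}
\begin{proof}
Suppose that $(k,\eta)$ is rich for all $k$ in a set $U$ of size $u+1$. Every $u$-subset of $U$ spans an edge of color $\eta$, so $U$ spans two distinct such edges. Let $E=\{i<j\}$ be either of them. Replace the words of $x$ in the registers $(i,\eta)$ and $(j,\eta)$ by codewords of label $j$ from the corresponding projections of $B$. The resulting point $x'$ lies in $B$, and $\sigma(S_E,x')\in\FF_E$. So $B$ hits members of two different families $\FF_E$. By Claim \ref{claim:conflict} these members are distinct, a contradiction.
\end{proof}

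By Claim \ref{claim:rich} we have $|B\cap X|\le M^{2R}|\CC|^{2u}$, and therefore
\[
\frac{|B\cap X|}{|X|}=O_d\big(q^{-2(b-6)(R-u)}\log^{2R}q\big).
\]
Since $d/R-3\le2b\le d/R$,
\[
2(b-6)(R-u)\ge d-15R-\frac{du}{R}=d-O\big(\sqrt{d\log d}\big).
\]
For large $q$ the logarithms and the constants are absorbed by enlarging $c_0$. This proves Proposition \ref{prop:code}. \qed

\section{Final remarks}\label{sec:final}
\textbf{The even case.}
For $\delta=2$ the upper bound in Theorem \ref{thm:main}(i) has the correct order, by the theorem of Lee and Nevo. For even $\delta$ our family $\GG$ places no condition on the smallest vertex, and this accounts for the extra factor $n$.

\begin{Q}
Is $\mu(\delta,n)=\Theta(n^{\delta/2+1})$ for every even $\delta$? In particular, can $\mu(4,n)$ be $o(n^3)$?
\end{Q}

\textbf{Subdividing the given complex.}
The proof of Theorem \ref{thm:main}(iii) uses only that the simplices of $T$ cover $\conv(V)$ and that each meets the interior of at most one member of $\FF$. So the bound remains valid if the simplices of $\Delta$ may be subdivided, and for dissections that are not face-to-face. In contrast, the proof of Theorem \ref{thm:main}(ii) relies on the faces of $\Delta$ being kept intact.

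\smallskip

\textbf{Upper bounds.}
A triangulation with $s$ vertices can have about $s^{\lceil d/2\rceil}$ simplices, so part (iii) does not improve on part (ii) as a bound for $m(d,n)$. The two quantities may well have different exponents.

\begin{pro}
Is $m(d,n)=n^{d/2+o(d)}$, and is $m(5,n)=\Theta(n^2)$? Does every complex on $n$ points of $\gamma_d$ have an extension with $n^{d+o(d)}$ simplices?
\end{pro}

\end{document}
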